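# A short proof of the convergence law for uniform attachment graphs with bounded degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malyshkin and Zhukovskii proved that the uniform attachment graph with $m$ edges per step and degree bound $d>2m$ obeys the first-order convergence law. We give a short elementary proof. It replaces stochastic approximation and the analysis of an infinite Markov chain by one scalar recursion for expected subgraph counts.

## 1. Introduction

Fix integers $m\ge1$ and $d>2m$. Call a vertex *open* if its degree is less than $d$. Let $G_m$ be the complete graph on $[m]=\{1,\dots,m\}$. Obtain $G_{n+1}$ from $G_n$ by joining a new vertex $n+1$ to a uniformly random set of $m$ open vertices. This is always possible, since the last $m$ vertices have degree less than $2m$. For $n>m$, all degrees of $G_n$ lie between $m$ and $d$.

**Theorem.** *For every first-order sentence $\varphi$ in the language of graphs, $\mathbb P(G_n\models\varphi)$ converges as $n\to\infty$.*

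**Previous work.** The theorem is due to Malyshkin and Zhukovskii [9], who state it for $m\ge2$. To my knowledge theirs is the only previous proof. Malyshkin [8] treats the different regime $d=2m$, and Özdemir [10] proves a convergence law for attachment models without a degree bound. The proof in [9], as given in the arXiv version, has five parts:

1. a stochastic approximation theorem, applied to the degree counts after a spectral analysis of the Jacobian;
2. a second stochastic approximation, with rates, for the counts of rooted trees;
3. upper and lower bounds for the numbers of short cycles, and the exclusion of late subgraphs with two cycles;
4. an approximation of the unicyclic counts by an inhomogeneous Markov chain with infinitely many states, and a proof of positive recurrence;
5. an Ehrenfeucht–Fraïssé strategy designed for the model.

**What is new.** The contribution of this paper is the proof. We count subgraphs with prescribed degrees, which need be neither induced nor connected. If every component of such a pattern has an open vertex, its expected count is $(c+o(1))n^t$, where $t$ is the number of tree components. Moreover, $c$ is multiplicative over components. One induction proves this for all such patterns, however many cycles they have (Lemma 4). Patterns with no open vertex need no estimates, because their counts never decrease.

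Together with the method of moments, these facts replace parts 2–4. Part 1 is replaced by the Cauchy–Schwarz and Azuma inequalities, and part 5 by Hanf's locality theorem. No result of [9] is used.

**Credit.** Combining locality with small subgraph counts is a classical route to convergence laws; see Lynch [7] and Koponen [5]. The observations that early neighbourhoods become saturated, and then never change, appear in [9]. Scalar recursions like (5) below are standard for the degree sequences of attachment models [2, Chapter 3].

**Tools.** We use three textbook facts. Write $x\wedge K=\min(x,K)$. The *$r$-ball* of a vertex $v$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$.

- **Hanf's theorem** [3, 4, 6]. For every $\varphi$ and $d$ there are $r$ and $K_0$ such that, for finite graphs of maximum degree at most $d$, the truth of $\varphi$ is determined by the numbers $\nu_\tau\wedge K_0$. Here $\nu_\tau$ counts the vertices whose $r$-ball has isomorphism type $\tau$. The appendix recalls the short proof.
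- **Azuma's inequality** [11, Section 4]. If $M_0,\dots,M_n$ is a supermartingale with $|M_{i+1}-M_i|\le b$, then $\mathbb P(M_n-M_0\ge x)\le e^{-x^2/(2nb^2)}$ for $x>0$.
- **The method of moments** [1, Sections 29–30]. Let $\xi_n$ be random vectors of fixed dimension with nonnegative coordinates. Suppose that all their mixed moments converge, and that $\lim_n\mathbb E\|\xi_n\|_1^s\le C^s s!$ for some $C$ and all $s\ge1$. Then $\xi_n$ converges in distribution.

## 2. Reduction to live patterns

A *pattern* is a finite simple graph $H$, possibly empty or disconnected, with a label $\ell(v)\in\{0,\dots,d\}$ on each vertex. A *copy* of $H$ in a graph $G$ is an injection $f:V(H)\to V(G)$ that maps edges to edges and satisfies $\deg_G f(v)=\ell(v)$ for all $v$. Let $X_H(G)$ be the number of copies, and write $X_H(n)=X_H(G_n)$. The empty pattern has one copy.

A vertex of a pattern is *open* if its label is less than $d$. A pattern is *live* if each of its components has an open vertex.

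**Lemma 1.** *For every $\varphi$ there are a finite family $\mathcal H$ of connected patterns and an integer $K$ such that, for finite graphs $G$ of maximum degree at most $d$, the truth of $\varphi$ is determined by $(X_H(G)\wedge K)_{H\in\mathcal H}$.*

*Proof.* Take $r$ and $K_0$ from Hanf's theorem. The *view* from $v$ is the pattern, rooted at $v$, formed by $v$ and all edges with an endpoint within distance $r$ of $v$. Its vertices are labelled by their degrees in $G$. The view determines the $r$-ball. Let $\mathcal H$ list the finitely many possible views up to isomorphism.

In a view $(H,o)$, every vertex within distance $r$ of $o$ has label equal to its degree in $H$. A copy $f$ of $H$ therefore uses all edges at the images of these vertices. By induction on the distance from $o$, it follows that $f$ is an isomorphism onto the view from $f(o)$. Hence
$$X_H(G)=|\mathrm{Aut}(H,o)|\cdot\#\{v:\text{the view from $v$ is isomorphic to }(H,o)\}.$$
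So $K=K_0\max_{\mathcal H}|\mathrm{Aut}(H,o)|$ works. ∎

Sections 3–5 prove the following statement.

**Proposition 2.** *Let $A$ be an event of positive probability determined by $G_{n_0}$, for some $n_0$. For every $K$ and every finite family of connected live patterns $H$, the vector $(X_H(n)\wedge K)_H$ converges in distribution under $\mathbb P(\cdot\mid A)$.*

*Proof of the Theorem.* Split the vector of Lemma 1 as $(L_n,M_n)$, where $L_n$ lists the truncated counts of the live patterns and $M_n$ lists the rest. There is a fixed set $B$ such that $G_n\models\varphi$ if and only if $(L_n,M_n)\in B$.

A connected pattern that is not live has all labels equal to $d$, so its copies are never destroyed. Thus $M_n$ is coordinatewise nondecreasing in a finite set, and is eventually constant. Given $\varepsilon>0$, choose $n_0$ such that $\mathbb P(M_n\ne M_{n_0})\le\varepsilon$ for all $n\ge n_0$. For these $n$, the probability $\mathbb P(G_n\models\varphi)$ is within $\varepsilon$ of
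$$\sum_z\mathbb P(M_{n_0}=z)\,\mathbb P\big((L_n,z)\in B\mid M_{n_0}=z\big),$$
where $z$ runs over the values of positive probability. This finite sum converges by Proposition 2. So the upper and lower limits of $\mathbb P(G_n\models\varphi)$ differ by at most $2\varepsilon$. ∎

## 3. The number of open vertices

Let $U_n$ be the number of open vertices of $G_n$.

**Lemma 3.** *There is a constant $u>0$ such that $\mathbb P(|U_n-un|>n^{5/6})\le\exp(-\Omega(n^{1/3}))$.*

*Proof.* Put $k=d-m$. Since $k>m$, there is $q\in(0,1)$ with $q+q^2+\dots+q^k=m$. Set
$$p_j=q^j/m,\qquad u_j=1-q^j,\qquad u=u_k.$$
Then $p_1+\dots+p_k=1$ and $u=m(1-q)/q$, which gives
$$u_j=u_{j-1}+p_ju_k\qquad(1\le j\le k).\tag{1}$$

For $x\in\mathbb R^k$, with the convention $x_0=0$, define
$$(Px)_j=x_{j-1}+p_jx_k,\qquad \|x\|^2=\sum_{j=1}^k\frac{x_j^2}{u_j}.$$
By (1) and the Cauchy–Schwarz inequality,
$$\frac{(x_{j-1}+p_jx_k)^2}{u_j}\le\frac{x_{j-1}^2}{u_{j-1}}+p_j\frac{x_k^2}{u_k},$$
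where the first term on the right is omitted for $j=1$. Summing over $j$ gives $\|Px\|\le\|x\|$.

For $n>m$, let $N_j(n)$ count the vertices of degree less than $m+j$, so that $N_0=0$ and $N_k=U_n$. Put $D_j(n)=N_j(n)-u_jn$. The new vertex has degree $m$, and each open vertex gains an edge with probability $\theta=m/U_n\le1$. Hence, for $1\le j\le k$,
$$\begin{aligned}
\mathbb E[D_j(n+1)-D_j(n)\mid G_n]&=1-u_j-\theta(N_j-N_{j-1})\\
&=\theta(p_jN_k+N_{j-1}-N_j)\\
&=\theta(p_jD_k+D_{j-1}-D_j).
\end{aligned}$$
The second line uses $1-u_j=mp_j$, and the third uses (1).

So the vector $D=(D_1,\dots,D_k)$ satisfies
$$\mathbb E[D(n+1)\mid G_n]=(1-\theta)D(n)+\theta PD(n),$$
and the right side has norm at most $\|D(n)\|$. The increments of $D$ are bounded, and so are its conditional variances. Therefore, for a constant $C$,
$$\mathbb E\big[\|D(n+1)\|^2\mid G_n\big]\le\|D(n)\|^2+C.$$
Thus $\|D(n)\|^2-Cn$ is a supermartingale, and its increments up to time $n$ are $O(n)$. Azuma's inequality gives
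$$\mathbb P\big(\|D(n)\|^2>n^{5/3}\big)\le\exp(-\Omega(n^{1/3})).$$
Finally, $|U_n-un|=|D_k(n)|\le\|D(n)\|$. ∎

## 4. One recursion for all live patterns

Fix $A$ and $n_0$ as in Proposition 2. From now on $\mathbb P$ and $\mathbb E$ are conditioned on $A$, and $n>\max(n_0,m)$. The conditioning does not change the transition rule at these times. Lemma 3 remains valid, since its bound is multiplied by at most a constant.

Let $a(H)$ be the number of open vertices of $H$. Let $t(H)$ be the number of components of $H$ that are trees, including isolated vertices. Call a forest pattern *feasible* if its edges can be oriented so that every vertex $v$ has out-degree at most $m$ and in-degree at most $\ell(v)-m$.

**Lemma 4.**

- **(a)** *For every live pattern $H$, the limit $c(H)=\lim_n\mathbb EX_H(n)/n^{t(H)}$ exists and is finite.*
- **(b)** *For live $H_1$ and $H_2$, we have $c(H_1\sqcup H_2)=c(H_1)c(H_2)$.*
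- **(c)** *If $H$ is a feasible live forest, then $c(H)>0$.*

*Proof.* Each part is proved by induction on the sum of the labels. The empty pattern has $c=1$. A pattern with a label below $m$ has no copies, so it has $c=0$. Let $H$ be a nonempty live pattern with all labels at least $m$.

**Undoing one step.** Let $Q$ be the set of $m$ vertices to which $n+1$ is joined. For a copy $f$ of $H$ in $G_{n+1}$, put $W=f^{-1}(\{n+1\})$ and $S=f^{-1}(Q)$. Then:

- $W$ and $S$ are disjoint subsets of $V(H)$, and $|S|\le m$;
- either $W=\varnothing$, or $W=\{v\}$, where $\ell(v)=m$ and $S$ contains all neighbours of $v$.

Call any pair $(W,S)$ with these two properties a *move*. Given a move, form $H'$ from $H$ by deleting $W$ and lowering each label in $S$ by one.

Restriction to $V(H')$ is a bijection from the copies of $H$ in $G_{n+1}$ with move $(W,S)$ to the copies $g$ of $H'$ in $G_n$ with $g^{-1}(Q)=S$. The image of any copy $g$ of $H'$ has exactly $a(H')$ open vertices, and these include $g(S)$. Hence
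$$\mathbb E[X_H(n+1)\mid G_n]=\sum_{(W,S)}X_{H'}(n)\,\binom{U_n-a(H')}{m-|S|}\Big/\binom{U_n}{m},\tag{2}$$
where terms with $X_{H'}(n)=0$ are read as zero.

Uniformly for $|U_n-un|\le n^{5/6}$, the ratio of binomial coefficients equals
$$(w_{|S|}+o(1))\,n^{-|S|},\qquad\text{where } w_s=\frac{m!}{(m-s)!\,u^s}>0.\tag{3}$$
For the *trivial* move $(\varnothing,\varnothing)$ we have $H'=H$, and the ratio is, more precisely, $1-(w_1a(H)+o(1))/n$.

**The nontrivial moves.** For every other move, $H'$ has a smaller label sum than $H$. It is also live: no label goes up, and each piece left by deleting $v$ contains a neighbour of $v$, whose label is lowered. We claim that
$$t(H')-|S|\le t(H)-1.\tag{4}$$

If $W=\varnothing$, then $t(H')=t(H)$ and $|S|\ge1$, so (4) holds. Otherwise let $W=\{v\}$, where $v$ has $j\le|S|$ neighbours. Deleting $v$ splits its component into at most $j$ pieces. If the component is a tree, these are $j$ trees. If it is not a tree, at most $j-1$ of them are trees. In both cases $t(H')\le t(H)+j-1$, which proves (4).

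Call a nontrivial move *tight* if equality holds in (4). In a tight move, either $W=\varnothing$ and $|S|=1$, or $W=\{v\}$ and $S$ is exactly the set of neighbours of $v$. In particular, a tight move affects only one component.

**Proof of (a).** Put $x_n=\mathbb EX_H(n)$ and take expectations in (2). All the counts on its right side are at most $n^{|V(H)|}$, so the exceptional event of Lemma 3 causes an error $O(n^{-2})$. By (3), (4) and the induction hypothesis,
$$x_{n+1}=\Big(1-\frac{w_1a(H)+o(1)}n\Big)x_n+(\beta+o(1))\,n^{t(H)-1},\tag{5}$$
where $\beta$ is the sum of $w_{|S|}c(H')$ over the tight moves.

Let $\gamma=\gamma(H)=t(H)+w_1a(H)$. This is positive because $H$ has an open vertex. For $y_n=x_n/n^{t(H)}-\beta/\gamma$, equation (5) becomes
$$y_{n+1}=\Big(1-\frac{\gamma+o(1)}n\Big)y_n+o(1/n).$$
So for each $\varepsilon>0$ and all large $n$,
$$|y_{n+1}|-\varepsilon\le\Big(1-\frac\gamma{2n}\Big)(|y_n|-\varepsilon).$$
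Since $\sum 1/n$ diverges, $\limsup|y_n|\le\varepsilon$. Hence $y_n\to0$. This proves (a), together with the formula
$$\gamma(H)\,c(H)=\sum_{\text{tight moves}}w_{|S|}\,c(H').\tag{6}$$

**Proof of (b).** We may assume that $H_1$ and $H_2$ are nonempty and have all labels at least $m$. The tight moves of $H=H_1\sqcup H_2$ are those of $H_1$ together with those of $H_2$. By (6) and the induction hypothesis,
$$\gamma(H)c(H)=\big(\gamma(H_1)c(H_1)\big)c(H_2)+c(H_1)\big(\gamma(H_2)c(H_2)\big).$$
Divide by $\gamma(H)=\gamma(H_1)+\gamma(H_2)$.

**Proof of (c).** Fix an orientation showing that $H$ is feasible. A nonempty forest has fewer edges than vertices, so some vertex $v$ has in-degree $0$. If $\ell(v)>m$, use the move $(\varnothing,\{v\})$. If $\ell(v)=m$, use the move $(\{v\},S)$, where $S$ consists of the at most $m$ neighbours of $v$. Each of these neighbours then loses one incoming edge and one unit of its label.

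In both cases the move is tight and $H'$ is a feasible live forest. So $c(H')>0$ by induction, and $c(H)>0$ by (6). ∎

## 5. Proof of Proposition 2

Let $H$ be a connected pattern with at most $h$ vertices. A given vertex of $G_n$ lies in at most $hd^h$ copies of $H$. For any pattern $F$, a copy of $F$ and a disjoint copy of $H$ together form a copy of $F\sqcup H$. Hence
$$X_FX_H\le X_{F\sqcup H}+|V(F)|\,hd^h\,X_F.\tag{7}$$
We divide the given connected live patterns into three kinds.

**Feasible trees.** For such a tree $T$, Lemma 4 gives $\mathbb EX_T(n)\sim c(T)n$ with $c(T)>0$. By (7) and Lemma 4(b),
$$\mathbb EX_T(n)^2\le(c(T)^2+o(1))\,n^2.$$
Chebyshev's inequality shows that $X_T(n)\wedge K\to K$ in probability.

**Other trees.** Orient every edge of $G_n$ towards its older endpoint. A vertex $v\notin[m]$ then has out-degree $m$ and in-degree $\deg v-m$. So every copy of an infeasible tree $T$ meets $[m]$.

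A vertex that is open at time $n$ receives no further edge with probability at most $\prod_{i\ge n}(1-m/i)=0$. Thus, almost surely, every vertex eventually reaches degree $d$. In the graph $\bigcup_nG_n$, only finitely many vertices lie within distance $|V(T)|$ of $[m]$, so eventually none of them is open. Since $T$ has an open vertex, almost surely $X_T(n)=0$ for all large $n$.

**Patterns containing a cycle.** Call these $H_1,\dots,H_b$, and let $h$ bound their numbers of vertices. The product $X_{H_{i_1}}\cdots X_{H_{i_s}}$ counts $s$-tuples of copies. Sort the tuples according to which pattern vertices have the same image. The tuples in one class are exactly the copies of one pattern $F$, obtained by gluing $H_{i_1},\dots,H_{i_s}$ along those vertices and merging parallel edges.

So the product is a fixed finite sum of counts $X_F$ with $|V(F)|\le sh$. Each component of each $F$ contains some $H_i$, and hence contains an open vertex and a cycle. Thus $F$ is live and $t(F)=0$. By Lemma 4(a), all mixed moments of $(X_{H_1}(n),\dots,X_{H_b}(n))$ converge.

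Let $Y=X_{H_1}+\dots+X_{H_b}$ and $\mu_s=\lim_n\mathbb EY(n)^s$. Expand $Y^s=\sum_FX_F$ as above, with repetitions, so that $\mu_s=\sum_Fc(F)$. Multiply by $Y$, and apply (7) and Lemma 4(b):
$$\mu_{s+1}\le\sum_F\sum_{i=1}^b\big(c(F)c(H_i)+sh^2d^h\,c(F)\big)=(\mu_1+sbh^2d^h)\,\mu_s.$$
It follows that $\mu_s\le C^ss!$ with $C=\mu_1+bh^2d^h$. By the method of moments, $(X_{H_1}(n),\dots,X_{H_b}(n))$ converges in distribution, and so does its truncation at $K$.

The truncated tree counts converge in probability to constants, so the whole vector converges in distribution. This proves Proposition 2 and completes the proof of the Theorem. ∎

## Appendix. Hanf's theorem

We recall the standard argument [3, 6]. Let $\varphi$ have quantifier depth $R\ge1$. Put $\rho_R=0$, $\rho_{i-1}=3\rho_i+1$, $r=\rho_0$ and $K_0=Rd^{r+1}$. Suppose that $G$ and $G'$ have maximum degree at most $d$ and the same counts of $r$-ball types, truncated at $K_0$. The same then holds for every smaller radius. By the Ehrenfeucht–Fraïssé theorem, $G$ and $G'$ agree on $\varphi$ if Duplicator wins the $R$-round game on them.

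After round $i$, Duplicator maintains an isomorphism $\psi$ between the subgraphs induced by the vertices within distance $\rho_i$ of the chosen vertices, matching corresponding choices. Initially $\psi$ is empty.

In round $i$, write $\rho=\rho_i$ and say that Spoiler picks $x$ in $G$. Call a vertex of either graph *near* if it is within distance $2\rho+1$ of an earlier choice. Each graph has fewer than $K_0$ near vertices. Since $\rho_{i-1}=3\rho+1$, the map $\psi$ matches the near vertices bijectively and preserves their $\rho$-ball types.

If $x$ is near, Duplicator answers $\psi(x)$ and restricts $\psi$. Otherwise the equality of truncated counts provides a vertex $y$ of $G'$ that is not near and has the same $\rho$-ball type as $x$. She answers $y$. The two new $\rho$-balls are disjoint from, and not adjacent to, the $\rho$-balls of the earlier choices, so the isomorphisms combine. After round $R$ she has won. ∎
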